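\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\title{Homotopic curve shortening on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\eps}{\varepsilon}
\newcommand{\crand}{c_{\mathrm r}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

\begin{abstract}
Avvakumov and Nivasch introduced \emph{homotopic curve shortening} (HCS), a discrete process that pulls a closed curve through a set of point obstacles in the plane. They asked whether it extends to other surfaces, and which of its properties survive. We define HCS on an arbitrary closed oriented Riemannian surface and study its scaling limit for random obstacles. The limit is motion by the cube root of the geodesic curvature, with the same time constant as in the plane.

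We prove convergence in Fr\'echet distance to every classical solution, possibly self-intersecting, that satisfies a stability condition at its inflection points. For simple curves we also prove a convergence theorem that assumes no solution to exist. It applies to all but countably many leaves of any foliation, and it holds for all time if the surface has nonnegative curvature.

Two phenomena appear that the plane does not show. On a negatively curved surface, every curve collapses or reaches its closed geodesic in finite rescaled time. On the round sphere, the limit of HCS started at the equator is random: the curve leaves at once, towards each pole with probability $1/2$.
\end{abstract}

\section{Introduction}

Throughout, $M$ is a closed oriented surface with a smooth Riemannian metric $g$ and Gaussian curvature $K$. A \emph{curve} is a piecewise-smooth map from the circle to $M$; it may intersect itself. The \emph{Fr\'echet distance} of two curves is the infimum, over all their parametrizations, of the largest distance between corresponding points. Cube roots are always real.

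\subsection{Shortest homotopic curves}

Let $P\subset M$ be a finite set of \emph{obstacles}, and let $\rho$ be a curve that avoids them. Consider the curves homotopic to $\rho$ in $M\setminus P$, together with their limits, which may touch obstacles. Among these there is a shortest one. It is a point, a closed geodesic, or a polygon of geodesic arcs that bends only around obstacles. In the plane this curve is unique. On a surface it need not be, and our arguments will not depend on which one is chosen.

\subsection{The affine curve-shortening flow on a surface}

Let $\nu$ be a unit normal of a curve, and let $\kappa$ be the geodesic curvature towards $\nu$. We consider the flow in which the velocity in direction $\nu$ is
\begin{equation}\label{eq_flow}
V=\kappa^{1/3}.
\end{equation}
In the plane this is the \emph{affine curve-shortening flow} (ACSF) of Alvarez et al.~\cite{aglm} and Sapiro and Tannenbaum~\cite{st}, which was analyzed for non-convex curves by Angenent et al.~\cite{ast}. We keep the name on $M$. A \emph{classical solution} is a family of immersed curves $\delta(u,t)$ that satisfies~\eqref{eq_flow} and for which $\delta,\delta_t,\delta_u,\delta_{uu}$ are continuous.

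The curvature of the surface affects~\eqref{eq_flow} much more strongly than it affects the ordinary flow $V=\kappa$ studied by Grayson~\cite{grayson}. A curve running parallel to a geodesic at a small distance $d$ has $\kappa\approx Kd$. Hence its distance obeys $d'\approx(Kd)^{1/3}$, an equation that is not Lipschitz at $d=0$. If $K<0$, then distinct solutions merge in finite time, and if $K>0$, then solutions branch. So disjoint curves need not stay disjoint, and one cannot expect a comparison principle of the usual kind on a general surface.

\subsection{Relation to the convex-layer decomposition}

The \emph{convex layers} of a finite planar set $X$ are $L_0=\conv X$ and $L_{j+1}=\conv(X\cap\inte L_j)$. Enlarging $X$ enlarges every layer. Eppstein et al.~\cite{ehn} observed that the layers of a fine grid seem to follow the ACSF, and Rote et al.~\cite{rrs} proved this for parabolas. For random points it is a theorem of Calder and Smart. We need only the following special case.

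\begin{theorem}[{Calder and Smart~\cite[Theorem 1.2]{cs}}]\label{thm_cs}
There is a constant $\crand>0$ with the following property. Let $E$ be a filled ellipse, let $E(t)$ be its evolution under the ACSF, and let $T$ be smaller than its extinction time. Let $X$ be a Poisson process of intensity $\lambda$ in $E$, and let $\eps>0$. Then the layer with index $\lfloor\crand t\lambda^{2/3}\rfloor$ is within Hausdorff distance $\eps$ of $E(t)$ for all $t\le T$, except with a probability that decays faster than any power of $\lambda$.
\end{theorem}

Avvakumov and Nivasch~\cite{an} generalized convex layers to arbitrary closed planar curves by means of \emph{homotopic curve shortening} (HCS), and conjectured that it also converges to the ACSF. They further conjectured that HCS can be defined on other surfaces, and suggested that its properties might then depend on the surface.

\subsection{Our Contribution}

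We extend HCS to $M$ and show that its scaling limit does depend on the surface. For random obstacles, HCS converges to the ACSF as long as the flow is stable at its inflection points (Theorem~\ref{thm_classical}). This is the random-obstacle conjecture of~\cite{an}, for classical solutions, on every surface. For generic simple curves we prove convergence to a weak solution, without any regularity assumption (Theorem~\ref{thm_generic}). Negative curvature makes HCS reach the closed geodesic in finite time (Theorem~\ref{thm_negative}). On the round sphere the stability hypothesis cannot be dropped, and the limit can be random (Theorem~\ref{thm_sphere}).

The behavior of the flow is governed by the quadratic form
\[
Q_H=\nabla^2H+KHg,
\]
where $H$ is a positive weight function. If $Q_H$ is negative, then nearby curves stay near each other. If $Q_H$ is positive, then disjoint curves stay apart.

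We pass to the limit by the method of Barles and Souganidis~\cite{bs}. Our weak solutions are modeled on Ilmanen's set-theoretic subsolutions of mean curvature flow~\cite{ilmanen}. Measuring the distance between two flows in a conformal metric is an idea from that theory as well; see White~\cite{white}. Discarding countably many leaves is familiar from the level-set method~\cite{es}.

\paragraph{Organization of This Paper.} Section~\ref{sec_def} defines HCS on $M$. Section~\ref{sec_results} states the results, and Section~\ref{sec_proofs} proves them. Section~\ref{sec_disc} lists what remains open.

\section{Homotopic curve shortening on a surface}\label{sec_def}

Let $\gamma$ be a geodesic polygon with vertices in $P$. One step of HCS has two parts.
\begin{enumerate}
\item \emph{Shortcutting.} At each visit to an obstacle, push $\gamma$ slightly off the obstacle, towards the side on which its angle is smaller. If both angles equal $\pi$, use either side. Call the result $\rho$.
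\item \emph{Shortening.} Replace $\rho$ by any shortest curve $\gamma'$ homotopic to it.
\end{enumerate}
If $\gamma'$ is a point, the process \emph{ends}, and all later curves are regarded as empty. For planar obstacles in general position this is the process of~\cite{an}.

For each $n$, let $P=P_n$ be a Poisson process of intensity $n^2$ with respect to area on $M$. Given an initial curve $\delta$, let $\gamma_0$ be a shortest curve homotopic to $\delta$, and let $\gamma_1,\gamma_2,\ldots$ be its iterates. Step $k$ takes place at \emph{time} $k/(\crand n^{4/3})$, and we write
\[
m(t)=\lfloor\crand tn^{4/3}\rfloor .
\]
The \emph{track} of the process is the set of pairs $(x,t)$ for which $x\in\gamma_k$ and $t$ is the time of step $k$. The \emph{limit set} consists of all limits of points taken from the tracks along a subsequence $n\to\infty$. For a set $Z$ in space-time, $Z(t)$ denotes its slice at time $t$.

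\section{The scaling limit}\label{sec_results}

Call an immersed $C^2$ curve \emph{stable} if, on a thin immersed annulus around it, there is a smooth $H>0$ such that $Q_H$ is negative in the tangent direction at every point where $\kappa=0$. At such a point the condition reads $H_{ss}+KH<0$, with $s$ the arc length. Therefore a curve is stable in each of the following cases:
\begin{itemize}
\item it has only finitely many points with $\kappa=0$;
\item $K\le0$ and the curve is not a closed geodesic;
\item $K<0$.
\end{itemize}

\begin{theorem}\label{thm_classical}
Let $\delta(t)$, $0\le t\le T$, be a classical solution of the ACSF on $M$ all of whose curves are stable. Start HCS from $\delta(0)$. Then, almost surely, the Fr\'echet distance between $\gamma_{m(t)}$ and $\delta(t)$ tends to $0$, uniformly in $t\le T$.
\end{theorem}

Next we drop the assumption that a classical solution exists. Let $\psi(x,t)$ be a function with $\nabla\psi\ne0$, where $\nabla$ refers to the space variable. Its level curves have normal $\nu=\nabla\psi/|\nabla\psi|$ and a unit tangent $e$. Their velocity and curvature towards $\nu$ are
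\[
V_\psi=-\psi_t/|\nabla\psi|,\qquad \kappa_\psi=-\nabla^2\psi(e,e)/|\nabla\psi|.
\]
Fix $r_0>0$ so small that circles of radius $r\le2r_0$ are embedded and have curvature between $0$ and $2/r$. Let $N$ be $M$ or a covering surface of $M$. A \emph{weak flow} is a closed set $Z\subset N\times[0,\infty)$, with $Z(0)$ compact, that has two properties.
\begin{itemize}
\item[(W1)] If the restriction of a smooth $\psi$ to $Z$ has a local maximum at a point where $t>0$ and $\nabla\psi\neq0$, then $V_\psi\le\kappa_\psi^{1/3}$ at that point.
\item[(W2)] If $r\le r_0$ and $Z(t)$ misses the closed ball $\bar B(p,2r)$, then $Z(t')$ misses the open ball $B(p,r)$ for $t\le t'<t+r^{4/3}/4$.
\end{itemize}
By approximation, (W1) also holds for functions that are $C^2$ in space and $C^1$ in time. Classical solutions are weak flows, by the maximum principle. The closure of a union of weak flows starting inside $\delta$ is again such a flow. (For (W1), make the maximum strict and pass to nearby maxima.) Hence there is a largest weak flow $F$ with $F(0)\subset\delta$, which we call the \emph{level-set flow} of $\delta$.

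Call a compact set $A\subset N$ \emph{free} if $K\ge0$ near $A$, or if there is a smooth $H>0$ for which $Q_H$ is positive definite at every point of $A$.

\begin{theorem}\label{thm_generic}
Let $\delta_s$, $0<s<1$, be a smooth foliation of an annulus in $N$ by simple curves that separate $N$. Let $F_s$ be the level-set flow of $\delta_s$, and let $T_s$ be the infimum of the times at which $F_s(t)$ is not free. Start HCS from the projection of $\delta_s$ to $M$, and lift the process to $N$. Then, for all but countably many $s$, the tracks almost surely converge to $F_s$ in the Hausdorff sense, locally in $N\times[0,T_s)$.

If $K\ge0$, or if $K\le0$ and $N$ is the universal cover, then $T_s=\infty$. If $K<0$ and $N$ is an annulus, then $F_s(t)$ is free unless it contains the entire closed geodesic of $N$.
\end{theorem}

Every simple curve of $M$ is covered by this setting: if it does not separate $M$, it lifts to a separating curve in an annular cover.

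\begin{theorem}\label{thm_negative}
Suppose $K<0$, and let $\delta$ be any curve. There is a $T<\infty$ for which the following holds almost surely. If $\delta$ is contractible, then for all large $n$ HCS ends within $m(T)$ steps. Otherwise, for every $t\ge T$, the curves $\gamma_{m(t)}$ converge in Hausdorff distance to the closed geodesic homotopic to $\delta$.
\end{theorem}

On the unit sphere, let $\theta(t)$ be the solution of $\theta'=(\tan\theta)^{1/3}$ that has $\theta(0)=0$ and is positive for $t>0$. It reaches $\pi/2$ at time $\pi/\sqrt3$. Let $C_\pm(t)$ be the circle of latitude $\pm\theta(t)$. The stationary equator, $C_+$ and $C_-$ are three classical solutions with the same initial curve.

\begin{theorem}\label{thm_sphere}
Start HCS from the equator of the unit sphere. Almost surely there are signs $\sigma_n$ such that, for all $t<\pi/\sqrt3$, the Hausdorff distance between $\gamma_{m(t)}$ and $C_{\sigma_n}(t)$ tends to $0$. If ties between shortest curves are broken symmetrically with respect to reflection in the equator, then the probability of each sign tends to $1/2$.
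\end{theorem}

\section{Proofs}\label{sec_proofs}

We first bound the speed of HCS locally, and conclude that its limit sets are weak flows. We then compare weak flows with each other and with classical solutions.

We use two almost sure facts without further mention. For large $n$, every ball of radius $n^{-1/2}$ contains an obstacle. Moreover, no obstacle lies in the interior of a minimizing geodesic between two others, or in the interior of such a straight segment in any of countably many fixed charts.

\subsection{Cuts}

Let $\bar M$ be the metric completion of the universal cover of $M\setminus P$. The added points are lifts of obstacles, and each has infinite total angle. Consider a step in which $\gamma'$ is not a point. Then $\rho$ and $\gamma'$ have lifts $\bar\rho$ and $\bar\gamma'$ that are invariant under the same deck transformation $\phi$. Whenever $\bar\gamma'$ passes through a lifted obstacle, the finite angle between its two arcs is at least $\pi$.

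A \emph{cut} is a simple arc that joins two different obstacles and meets no others. Each lift $\bar\sigma$ of a cut $\sigma$ separates $\bar M$ into two open parts. If $\bar\sigma$ is disjoint from $\bar\rho$, we call the part that does not contain $\bar\rho$ its \emph{far side}.

\begin{lemma}\label{lem_cut}
Let $\bar\sigma$ be disjoint from $\bar\rho$.
\begin{enumerate}
\item[(a)] Every maximal piece of $\bar\gamma'$ in the far side is a simple path with both ends on $\bar\sigma$. It is no longer than the part of $\bar\sigma$ between its ends.
\item[(b)] If $\sigma$ is the unique shortest path in $M$ between its endpoints, then there is no such piece.
\end{enumerate}
\end{lemma}

\begin{proof}
The arcs $\phi^i\bar\sigma$ are distinct, and each is separated from $\bar\rho$ by the same number of lifts of $\sigma$. So their far sides are pairwise disjoint. A piece therefore spans at most one period, and it ends on $\bar\sigma$. We may replace it, together with all its translates, by any path with the same ends. Since $\gamma'$ is shortest, (a) follows. Under the hypothesis of (b), a piece that short would have to run along $\bar\sigma$.
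\end{proof}

\begin{lemma}\label{lem_local}
Let $N\to M$ be a local isometry, and pull the obstacles back to $N$. Let $A\subset N$ be compact and let $\eta>0$. The following holds for large $n$. If $\rho$ is the projection of a curve $\rho_N$ in $A$, then $\gamma'$ is the projection of a shortest curve homotopic to $\rho_N$ among the obstacles of $N$. The homotopy can be chosen within distance $\eta$ of $\rho_N$.
\end{lemma}

\begin{proof}
Triangulate a neighborhood of $A$ by geodesic triangles much smaller than $\eta$, and move the vertices to nearby obstacles. In the completed cover of the triangulated region, the lifts of the triangles form a tree. Those visited by the lift of $\rho_N$ form a subtree. Its union maps injectively into $\bar M$, because every edge is mapped to a separating arc, with the two adjacent triangles on opposite sides.

By Lemma~\ref{lem_cut}(b), $\bar\gamma'$ does not leave this union. So $\gamma'$ comes from a curve in $N$ that is homotopic to $\rho_N$ within the visited triangles. That curve is shortest, since every competitor projects to a competitor in $M$. If $\gamma'$ is a point, then $\phi$ is trivial or fixes a lifted obstacle, and the same injectivity shows that $\rho_N$ can be contracted within the visited triangles.
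\end{proof}

From now on we regard HCS as running in $N$, which will be a cover of $M$ or an immersed annulus. Lemma~\ref{lem_cut} holds there with the same proof. Lemma~\ref{lem_local} also shows that one step moves the curve by $o(1)$.

The edges of Euclidean convex layers in a chart are not geodesics. The next lemma shows that they are still impassable from one side.

\begin{lemma}\label{lem_bent}
Let $\sigma$ be a cut that is a straight segment in a chart, and let $\bar\sigma$ be disjoint from $\bar\rho$. Suppose the chart is a small disc containing all points within distance $2|\sigma|$ of $\sigma$. Let $\ell$ be an affine function that vanishes on $\sigma$ and is positive on the side where the far side of $\bar\sigma$ begins. Suppose that $\ell''>0$ along every geodesic of the chart at the points where $\ell'=0$. Then $\bar\gamma'$ does not enter the far side.
\end{lemma}

\begin{proof}
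A piece $\alpha$ in the far side bounds, together with part of $\bar\sigma$, a disc $D$. By Lemma~\ref{lem_cut}(a), $\partial D$ projects into the chart. The fundamental group of the punctured chart injects into that of the punctured surface, so $D$ projects into the chart as well.

The maximum of $\ell$ on $D$ is positive. It is attained at a point $z$ of $\alpha$ other than its ends, since the projection is open in the interior of $D$. The angle of $D$ at $z$ is at least $\pi$, and $D$ lies in $\{\ell\le\ell(z)\}$. So the angle is exactly $\pi$, and the geodesic arcs of $\alpha$ at $z$ are tangent to a level line of $\ell$. Along them $\ell$ exceeds $\ell(z)$, a contradiction.
\end{proof}

\subsection{The local speed of HCS}

Fix a countable family of charts on $M$, dense in the smooth topology, and consider the ellipses with rational parameters in each. Suppose the area element is within a factor $1\pm\eps$ of the Euclidean one on such an ellipse $E$. Then $P\cap E$ can be coupled to lie between two Poisson processes of constant intensities $(1\pm\eps)n^2$.

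By Theorem~\ref{thm_cs} and the Borel--Cantelli lemma, we may therefore assume the following for all these ellipses and all rational $\eps$. Up to an error $o(1)$, the layers of $P\cap E$ lie between two copies of the ACSF of $E$, run at speeds $(1\pm\eps)^{-2/3}$. The rest of this subsection is deterministic. It applies to all initial curves, all lifts and all subsequences.

\begin{lemma}\label{lem_barrier}
Suppose that at $(x_0,t_0)$, with $t_0>0$, we have $\psi=0$, $\nabla\psi\ne0$ and $V_\psi>\kappa_\psi^{1/3}$. Then there are a compact set $C\subset\{\psi>0\}$, arbitrarily close to $(x_0,t_0)$, and a neighborhood $U$ of $(x_0,t_0)$, such that for all large $n$ and all $k$:
\begin{quote}
if the track avoids $C$ up to and including step $k$, then it avoids $U$ at step $k$.
\end{quote}
If $V_\psi>0$, this also holds for $t_0=0$, provided that $\gamma_0$ avoids a fixed neighborhood of $x_0$.
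\end{lemma}

\begin{proof}
Write $V,\kappa$ for the values of $V_\psi,\kappa_\psi$ at $(x_0,t_0)$. In \emph{Case 1} we have $V>0$. In \emph{Case 2} we have $V\le0$, and then $\kappa<0$ and $|V|<|\kappa|^{1/3}$.

\emph{The chart.} Take normal coordinates $(x,y)$ at $x_0$, with the $y$-axis along $\nu$ in Case~1 and along $-\nu$ in Case~2. For a small $\eps>0$, replace $y$ by $y+\eps x^2$ in Case~1 and by $y-\eps x^2$ in Case~2. Near the origin, geodesics of slope at most $1$ are now strictly convex graphs in Case~1 and strictly concave graphs in Case~2. The area element there is within $1\pm\eps$.

The set $\{\psi=0\}$ is a graph $y=q(x,t)$, and $\{\psi>0\}$ lies above it in Case~1 and below it in Case~2. At $(0,t_0)$ we have $q=q_x=0$ and $q_t=|V|$. Also $q_{xx}=\kappa+2\eps$ in Case~1 and $q_{xx}=|\kappa|-2\eps$ in Case~2. If $\eps$ is small, we can choose $\beta>0$ with
\[
\beta>q_{xx},\ \ (1+3\eps)\beta^{1/3}<V\quad\text{(Case 1)},\qquad
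\beta<q_{xx},\ \ (1-3\eps)\beta^{1/3}>|V|\quad\text{(Case 2)}.
\]

\emph{The ellipse.} Take a small axis-parallel ellipse $E$ whose lowest point is on the $y$-axis and has curvature $\beta$. Choose $r$ much smaller than both semiaxes, and then $\tau$ much smaller than $r^2$. Let $t_1=t_0-\tau$. Translate $E$ so that its lowest point has height $q(0,t_1)+\eps\beta^{1/3}\tau$ in Case~1, and $q(0,t_1)-\eps\beta^{1/3}\tau$ in Case~2. All the inequalities we use are strict, so we may take the chart and the ellipse from our countable family.

Number the layers of $P\cap E$ as $L_k$, starting from $k=m(t_1)$, and consider only times up to $t_0+\tau$. Let $f_k$ be the function whose graph is the bottom of $L_k$. For $|x|\le2r$ it is within $O(\tau)$ of the bottom of $E$. The edges over this range have slope less than $1$ and length $O(\sqrt\tau)$. Up to $o(1)$, the value $f_k(0)$ rises at a speed between $(1-\eps)\beta^{1/3}$ and $(1+\eps)\beta^{1/3}$. Hence, at times near $t_0$, a fixed neighborhood of the origin lies above the graph of $f_k$ in Case~1 and below it in Case~2. Let $S=(-r/2,r/2)^2$.

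\emph{Case 1.} Let $C$ consist of $E$ at times very close to $t_1$, and of $E\setminus S$ at all times in $[t_1,t_0+\tau]$. Since $\beta>q_{xx}$, we have $C\subset\{\psi>0\}$. It suffices to show that $\gamma_k$ avoids $\inte L_k$ as long as the track avoids $C$. This holds at the first step considered. (If $t_0=0$, start at step $0$, when the curve avoids all of $E$.)

Suppose it holds for $k$. Then the shortcut curve $\rho$ avoids $L_{k+1}$. If $\gamma_{k+1}$ meets $\inte L_{k+1}$, consider the first lifted edge of $L_{k+1}$ that separates $\bar\rho$ from a lift of a common point. Its far side begins inside $L_{k+1}$, and $\bar\gamma_{k+1}$ enters that side. By Lemma~\ref{lem_cut}(a), $\gamma_{k+1}$ touches the edge, so the edge meets $S$. Thus its slope is less than $1$, and $L_{k+1}$ lies above it. This contradicts Lemma~\ref{lem_bent}.

\emph{Case 2.} Let $f$ describe the bottom of $E$, and put
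\[
R(h)=\{|x|\le2r,\ -2r\le y\le f(x)+h\}.
\]
Let $C$ consist of $R(\eps\beta^{1/3}\tau/2)$ at times very close to $t_1$, and of $R(b\tau)\setminus S$ at all times in $[t_1,t_0+\tau]$. Here $b$ is a constant for which $f_k<f+b\tau$. Since $\beta<q_{xx}$, we have $C\subset\{\psi>0\}$. It suffices to show that, as long as the track avoids $C$, the curve $\gamma_k$ has no point of $S$ below the graph of $f_k$. This holds at the first step considered. Suppose it holds for $k$.

Form a polygon $\Pi$ of cuts below $L_k$. Its top is the chain of edges of $L_k$ that meet $|x|\le r$, and its other sides lie in $R(b\tau)\setminus S$. The curve $\gamma_k$ avoids the interior of $\Pi$. It cannot touch the interior of a top edge, because geodesics are concave. If it visits a vertex of the top, both of its arcs there lie in $L_k$, and so the shortcut is taken inside $L_k$. Thus $\rho$ is disjoint from $\Pi$.

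Consider the part of the cover, cut along the lifted sides of $\Pi$, that contains $\bar\rho$. The curve $\bar\gamma_{k+1}$ cannot leave it through a top edge, by Lemma~\ref{lem_bent}. It cannot leave through another side, by Lemma~\ref{lem_cut}(a) and the avoidance of $C$. At a vertex of $L_k$ in $S$, this part has angle less than $\pi$, so $\gamma_{k+1}$ does not visit that vertex. Consequently every obstacle of $S$ visited by $\gamma_{k+1}$ lies in $\inte L_k$, and hence in $L_{k+1}$.

Now suppose that $\gamma_{k+1}$ has a point of $S$ below an edge of $L_{k+1}$. Among the points of $\gamma_{k+1}\cap\bar S$, take one that is farthest below the line of that edge. It lies below the graph of $f_{k+1}$, so it is not on $\partial S$. It is not an obstacle, by the previous paragraph. It is not interior to a geodesic arc, because such an arc is strictly concave where it is parallel to the line. This contradiction completes the induction.
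\end{proof}

\begin{lemma}\label{lem_speed}
Let $r\le r_0$ and $t<r^{4/3}/4$. For large $n$, if $\gamma_0$ misses $\bar B(p,2r)$, then $\gamma_k$ misses $B(p,r)$ for all $k\le m(t)$.
\end{lemma}

\begin{proof}
Let $\psi(x,t)=3r/2-2r^{-1/3}t-\dist(p,x)$. On its zero set we have $V_\psi=2r^{-1/3}>\kappa_\psi^{1/3}$. Suppose that, for infinitely many $n$, the track meets $\{\psi\ge0\}$ by the stated time. Take a point of the first such step, and let $(x_0,t_0)$ be a limit of these points. Since steps are small, $\psi(x_0,t_0)=0$. For the same reason, the track up to that step eventually avoids any compact subset of $\{\psi>0\}$. This contradicts Lemma~\ref{lem_barrier}.
\end{proof}

\begin{lemma}\label{lem_weak}
The limit set $Z$ of HCS started from $\delta$ is a weak flow, and $Z(0)\subset\delta$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem_speed}, applied from any starting step, gives (W2). Together with Lemma~\ref{lem_local} it gives $Z(0)\subset\delta$. If (W1) fails at a point, normalize $\psi$ to vanish there. Then the set $C$ of Lemma~\ref{lem_barrier} is disjoint from $Z$, so the tracks eventually avoid $C$. Hence they avoid $U$, and the point is not in $Z$.
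\end{proof}

\subsection{Parallel curves in a weighted metric}

Given $H>0$, let $\tilde g=H^{-2}g$, with distance $\tilde d$. The $\tilde g$-parallels of a curve move in direction $\nu$ with $g$-speed $H$. Follow them along one normal $\tilde g$-geodesic, and let a prime denote the derivative with respect to its length. The variation formula for geodesic curvature gives $\kappa'=H_{ss}+(\kappa^2+K)H$. Here $H_{ss}=\nabla^2H(e,e)+\kappa H_\nu$, and also $H'=HH_\nu$. Therefore
\begin{equation}\label{eq_riccati}
\left(\frac{\kappa}{H^3}\right)'=\frac{H\kappa^2-2H_\nu\kappa+Q_H(e,e)}{H^3}.
\end{equation}
Put $W=\kappa^{1/3}/H$. This is the $\tilde g$-velocity that the ACSF assigns to the parallel curve. Since $W^3=\kappa/H^3$, we obtain two bounds on compact regions, each with some constant $\Lambda_0$.
\begin{itemize}
\item[(P)] If $Q_H$ is positive definite, or if $H=1$ and $K\ge0$, then $W(r)-W(0)\ge-\Lambda_0r$, with no restriction on $\kappa$.
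\item[(N)] If $\kappa$ is bounded, and $Q_H(e,e)$ is uniformly negative where $|\kappa|$ is small, then $W(r)-W(0)\le\Lambda_0r$.
\end{itemize}
Indeed, in (P) the right side of~\eqref{eq_riccati} is nonnegative when $|\kappa|$ is small and when it is large, so $W$ is nondecreasing in those ranges. In between, $W'$ is bounded. In (N), $W$ is decreasing when $|\kappa|$ is small, and $W'$ is bounded otherwise.

\begin{lemma}[Avoidance]\label{lem_avoid}
Let $Z_1,Z_2$ be weak flows that are disjoint at time $0$ and first meet at time $T$. Then $Z_1(T)\cap Z_2(T)$ is not free.
\end{lemma}

\begin{proof}
Suppose it is free. Choose $H$ so that (P) holds near it, and take $\Lambda>\Lambda_0$. Choose $a<T$ and $d_0>0$ with the following property: any points of $Z_1$ and $Z_2$ with times in $[a,T]$ and with $\tilde d\le d_0$ are joined by a unique shortest $\tilde g$-geodesic, which has no conjugate points and lies in the region where (P) holds.

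By (W2), the distance between $Z_1(t)$ and $Z_2(t)$ tends to $0$ as $t\uparrow T$. Hence there is $b\in(a,T)$ such that $e^{\Lambda t}$ times this distance takes, somewhere in $(a,b)$, a value below both $d_0$ and its value at $a$. Minimize
\[
c=e^{\Lambda t}\tilde d(x,y)+\frac{(t-t')^2}{\alpha}+\frac{\mu}{b-t}
\]
over $(x,t)\in Z_1$ and $(y,t')\in Z_2$ with times in $[a,b]$. For small $\mu$, and then small $\alpha$, the minimum is attained with $t,t'\in(a,b)$ and $0<r:=\tilde d(x,y)<d_0$.

Apply the theorem of sums~\cite[Theorem 3.2]{cil} to the zero functions on $Z_1$ and $Z_2$. For each $\eps>0$ it provides limiting second-order jets at the two points. Their first-order parts are those of $c$, and the direct sum of their Hessians is at most the Hessian of $c$ plus $O(\eps)$. Property (W1) passes to such limits, because the spatial gradients are nonzero.

Orient both normals along the geodesic from $x$ to $y$. Let $\kappa_1,\kappa_2$ be the $g$-curvatures defined by the two jets, and let $\tilde\kappa_1,\tilde\kappa_2$ be their $\tilde g$-curvatures. Then (W1) gives
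\[
e^{-\Lambda t}c_t\le\frac{\kappa_1^{1/3}}{H(x)},\qquad e^{-\Lambda t}c_{t'}\le-\frac{\kappa_2^{1/3}}{H(y)}.
\]
Adding these, we get
\begin{equation}\label{eq_sum}
\Lambda r\le\frac{\kappa_1^{1/3}}{H(x)}-\frac{\kappa_2^{1/3}}{H(y)}.
\end{equation}

Decrease $\kappa_1$ and increase $\kappa_2$ by $O(\eps)$. This changes the right side of~\eqref{eq_sum} by $O(\eps^{1/3})$. The Hessian inequality, on vectors perpendicular to the geodesic, now becomes
\[
\tilde\kappa_1\xi^2-\tilde\kappa_2\eta^2<I(\xi,\eta)\qquad\text{for all }(\xi,\eta)\ne(0,0).
\]
Here $I(\xi,\eta)$ is the minimum of the index form of $\tilde g$ over the normal fields with end values $\xi$ and $\eta$.

Let $J$ be the Jacobi field with $J(0)=1$ and $J'(0)=-\tilde\kappa_1$. If $J$ vanished somewhere in $(0,r]$, then extending it by zero would give $I(1,0)\le\tilde\kappa_1$, which is false. So $J>0$, and $I(1,J(r))=\tilde\kappa_1+J(r)J'(r)$. It follows that $\tilde\kappa_2>-J'(r)/J(r)$.

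The last expression is the $\tilde g$-curvature at $y$ of the parallel to a curve that has curvature $\kappa_1$ at $x$. So (P) bounds the right side of~\eqref{eq_sum} by $\Lambda_0r+O(\eps^{1/3})$. Letting $\eps\to0$, we get $\Lambda\le\Lambda_0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_classical}}

Every time has a neighborhood in which the curves $\delta(t)$ are embedded in a single immersed annulus $N$. After shrinking, we may assume three more things:
\begin{itemize}
\item one function $H$ on $N$ shows that all these curves are stable;
\item in a thin tube around them, the $\tilde g$-distance to $\delta(t)$ is $C^2$ in space and $C^1$ in time off the curve, and (N) holds for the parallels;
\item the tube is foliated by short geodesic segments that extend beyond it, and each segment crosses each $\delta(t)$ once, transversally.
\end{itemize}
By compactness, $[0,T]$ splits into finitely many intervals that lie in such neighborhoods. Let $[a,b]$ be one of them, and assume that $\gamma_{m(a)}$ converges to $\delta(a)$ in Fr\'echet distance. For the first interval we apply the same arguments also to the passage from $\delta(0)$ to $\gamma_0$, which is a shortening step.

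For large $n$, the curve $\gamma_{m(a)}$ lifts to $N$. By Lemmas~\ref{lem_local} and~\ref{lem_speed}, if the intervals are short enough, the lifted process stays in the tube until time $b$, and it goes around the tube once. Let $Z$ be its limit set. Then $Z(a)\subset\delta(a)$, and $Z$ satisfies (W1) for $t>a$.

\paragraph{The curve stays close.} Suppose that $Z(t)\not\subset\delta(t)$ for some $t<b$. Take $\Lambda>\Lambda_0$ and a small $\mu>0$. Then
\[
\psi=e^{-\Lambda t}\tilde d(x,\delta(t))-\frac\mu{b-t}
\]
has a positive maximum on $Z$, at a time $t\in(a,b)$ and at a distance $r>0$. The level curve of $\psi$ at that point is a parallel of $\delta(t)$. Its $\tilde g$-velocity away from $\delta(t)$ exceeds $W(0)+\Lambda r$. By (W1) and (N), that velocity is at most $W(r)\le W(0)+\Lambda_0r$. This is a contradiction. Thus $Z(t)\subset\delta(t)$ for $t<b$, and by Lemma~\ref{lem_speed} also for $t=b$.

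\paragraph{The curve does not backtrack.} Choose $j$ evenly spaced segments of the foliation. Move their endpoints, which lie outside the tube, to nearby obstacles, so that they become cuts. Say that a curve \emph{backtracks} if, in the infinite cyclic cover of $N$, it crosses one of these cuts and later crosses the preceding one. For large $n$, the curve $\gamma_{m(a)}$ does not backtrack.

A shortest curve never crosses the same lifted cut twice in succession, since the cut is a unique shortest path. So the sequence of crossings of $\gamma_{k+1}$ arises from that of $\gamma_k$ by canceling adjacent pairs. In particular, no later curve backtracks.

A curve that goes once around the tube, lies within $o(1)$ of $\delta(t)$, and does not backtrack is at Fr\'echet distance $O(1/j)+o(1)$ from $\delta(t)$. Since $j$ is arbitrary, we have uniform convergence on $[a,b]$. The theorem follows by induction over the intervals.\qed

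\subsection{Proof of Theorem~\ref{thm_generic}}

Fix a countable base of $N\times[0,\infty)$ consisting of products of balls and intervals. Call $s$ \emph{exceptional} if, for some base set $U$, it is the least or the greatest element of $\{s':F_{s'}\cap U\ne\emptyset\}$. Only countably many values are exceptional. Fix another value $s$, and a time $T<T_s$. By Lemma~\ref{lem_weak}, the limit set of HCS is contained in $F_s$. We must show that the tracks approach every point of $F_s$ with $t<T$.

Color the two sides of $\delta_s$ differently. At each step, switch the color of the points that the homotopy of Lemma~\ref{lem_local} covers an odd number of times. For every step, this coloring is locally constant off the curve. It changes only within distance $o(1)$ of the previous curve. Hence, for large $n$, it is constant on any fixed connected compact set that keeps a positive distance from the tracks.

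Let $s'\ne s$. A subset of a free set is free. So by Lemma~\ref{lem_avoid}, $F_{s'}$ and $F_s$ are disjoint up to time $T$, and therefore at positive distance. By (W2), every point of $F_{s'}$ is joined to $\delta_{s'}\times\{0\}$ by a chain of arbitrarily short backward jumps within $F_{s'}$. Thus every point of $F_{s'}$ with $t\le T$ has, for large $n$, the initial color of $\delta_{s'}$.

Now let $z\in F_s$ have time less than $T$, and let $U$ be a small base set containing $z$. Since $s$ is not exceptional, $U$ meets $F_{s'}$ and $F_{s''}$ for some $s'<s<s''$. So $U$ contains points of both colors for all large $n$. The tracks must therefore come arbitrarily close to $U$. This proves the convergence.

It remains to identify the free sets. If $K\ge0$, every compact set is free. If a function $f$ has positive definite Hessian on $A$, then $A$ is free, because for $H=e^{Cf}$ with $C$ large we have
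\[
Q_H=H\left(C\nabla^2f+C^2df\otimes df+Kg\right)>0.
\]
In the universal cover with $K\le0$, take $f$ to be the squared distance to a point. In an annulus with $K<0$, let $d$ be the distance to the closed geodesic. The Hessian of $d^2$ is positive on all vectors except those tangent to the geodesic. If $A$ omits a point of the geodesic, choose $\varphi$ with positive second derivative along the part of the geodesic in $A$. Then $f=d^2+\eta\varphi$ works for small $\eta>0$.\qed

\subsection{Proof of Theorem~\ref{thm_negative}}

Let $K\le-a^2<0$. If $\delta$ is not contractible, lift the process to the annular cover in which $\delta$ closes up, and let $d$ be the distance to the closed geodesic there. Otherwise, lift it to the universal cover, and let $d$ be the distance to a point $p$. By Hessian comparison, the level curves of $d$ have inward curvature at least $a\tanh(ad)$.

Let $Z$ be the limit set, and suppose $d<R$ on $\delta$. Let $h(t)$ be a smooth positive function with $h(0)\ge R$ and $h'>-(a\tanh ah)^{1/3}$. We claim that $d\le h(t)$ on $Z$. Otherwise, for suitable $b$ and small $\mu$, the function $d-h(t)-\mu/(b-t)$ has a positive maximum on $Z\cap\{t<b\}$. At that point $t>0$ and $d>h(t)$, and (W1) gives $h'<-(a\tanh ah)^{1/3}$. This contradiction proves the claim.

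The integral
\[
T_0=\int_0^R(a\tanh ar)^{-1/3}\,dr
\]
is finite. So the infimum of the admissible functions $h$ vanishes for $t\ge T_0$, and $d=0$ on $Z(t)$ from then on.

In the non-contractible case, the curves go around the annulus, so they converge to the whole geodesic. In the contractible case, apply the argument to two different points $p$. It shows that $Z(t)$ is empty for large $t$, and so the process has ended.\qed

\subsection{Proof of Theorem~\ref{thm_sphere}}

The equator almost surely avoids $P$, and a nearby circle of latitude is homotopic to it and shorter. So $\gamma_0$ has length less than $2\pi$, and it lies in an open hemisphere~\cite{horn}. Let $p_n$ be the pole of that hemisphere. As in the proof of Theorem~\ref{thm_classical}, $\gamma_0$ converges to the equator. Hence $p_n$ is close to the north pole or to the south pole, and we let $\sigma_n$ record which.

The main point is that the curve does not linger near the equator. We show that for every $\eps>0$ there is $\eta>0$ such that, almost surely for large $n$,
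\begin{equation}\label{eq_escape}
\text{all curves from step $m(\eps)$ on have latitude at least $\eta$ with respect to $p_n$.}
\end{equation}

\paragraph{Comparison with convex layers.} Suppose $\gamma$ lies in an open hemisphere, and let $L$ be its spherical convex hull. If $L$ is a segment, then the process ends. Otherwise, the edges of $L$ are cuts that are unique shortest paths, and $\rho$ can be taken in the interior of $L$. By Lemma~\ref{lem_cut}(b), $\gamma'$ stays in $L$. It does not visit the vertices of $L$, where the angle is less than $\pi$. So $\gamma'\subset\conv(P\cap\inte L)$. Central projection turns spherical hulls into planar ones. Hence $\gamma_k$ lies in the $k$-th convex layer of the obstacles in the hemisphere of $p_n$.

\paragraph{The first steps.} Fix a $(1/n)$-net of $O(n^2)$ points on the sphere, and let $p$ be a net point within $1/n$ of $p_n$. Almost surely for large $n$, the band of half-width $4/n$ around the equator of each net point contains $O(n)$ obstacles. In each layer, the obstacle of lowest latitude with respect to $p_n$ is a vertex, and so it is removed. Therefore, after $O(n)$ steps, the layers have latitude at least $2/n$ with respect to $p$.

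\paragraph{The remaining steps.} Project centrally onto the tangent plane at $p$. The layers now lie in a disc of radius $R\le n$, and the obstacles have intensity $n^2(1+|x|^2)^{-3/2}$. Suppose $R\ge1$, and rescale the disc to the unit disc. On $\{1/2\le|x|\le1\}$ the intensity is then within a constant factor of $\lambda=n^2/R\ge n$.

Replace the obstacles in $\{|x|<1/2\}$ by a Poisson process of intensity $\lambda$, and sandwich the result between two processes of constant intensity. By Theorem~\ref{thm_cs}, there are constants $c_1,c_2>0$ such that the layer with index $\lceil c_1\lambda^{2/3}\rceil$ contains the disc of radius $1/2$ in its interior and lies in the disc of radius $1-c_2$. Up to that index, the replacement has no effect on the layers. The failure probability decays faster than any power of $n$.

So, almost surely for large $n$, this holds for all net points and all radii $R=n(1-c_2)^i\ge1$ simultaneously. Summing a geometric series, we find that the radius drops below $R_1\ge2$ within $O(R_1^{-2/3}n^{4/3})$ further steps. Taking $R_1$ large proves~\eqref{eq_escape}.

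\paragraph{The limit.} Pass to a subsequence on which $\sigma_n$ is constant, say positive, and let $Z$ be the limit set. Circles of latitude moving by the ACSF are weak flows, and all compact subsets of the sphere are free. So by Lemma~\ref{lem_avoid}, $Z$ never meets such a moving circle once it is disjoint from it. By (W2), it then also stays on the same side of it.

Compare $Z$ with the circle that starts at a small positive latitude at time $0$. Letting that latitude tend to $0$, we see that $Z(t)$ has latitude at most $\theta(t)$. Next, by~\eqref{eq_escape}, $Z(2\eps)$ has latitude at least $\eta$. Compare $Z$ with the circle that starts at latitude $\eta/2$ at time $2\eps$. This shows that $Z(t)$ has latitude at least $\theta(t-2\eps)$. Since $\eps$ is arbitrary, $Z(t)\subset C_+(t)$ for $t<\pi/\sqrt3$.

By Lemma~\ref{lem_local}, the curves keep winding around the axis during this time. Hence they converge to the whole circle $C_+(t)$. Finally, if ties are broken symmetrically, then reflection in the equator preserves the law of the process and exchanges the two outcomes. So each has probability tending to $1/2$.\qed

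\section{Discussion}\label{sec_disc}

Theorem~\ref{thm_sphere} shows that neither the stability hypothesis of Theorem~\ref{thm_classical} nor the exceptional set of Theorem~\ref{thm_generic} can be removed. It also shows that HCS selects, among the solutions starting at the equator, those that do not wait. Theorem~\ref{thm_negative} shows that Lemma~\ref{lem_avoid} needs its hypothesis, since the limits of disjoint homotopic curves do meet.

Our results leave several questions open. We do not follow self-intersecting curves through the collapse of a loop; Theorem~\ref{thm_negative} only determines where they end up. When $K<0$, we identify the limit for a non-smooth flow only until it first contains the closed geodesic, and again once it has collapsed onto it. We have not studied whether the monotonicity of intersection and inflection numbers proved in~\cite{an} persists on every surface. It would also be interesting to know whether HCS leaves every unstable closed geodesic immediately, and with what probability it goes to each side when there is no symmetry.

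\end{document}
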